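\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Def}[The]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\Hk}{\mathcal{H}_k}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\db}{\bar\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\newenvironment{Proof}[1][Proof]{\par\noindent{\it #1.}}{\hfill$\Box$\par\vspace{2ex}}
\newcommand{\bib}[1]{\par\vspace{1ex}\noindent[#1]\,}

\begin{document}

\begin{center}
{\Large\bf Hamiltonian Commutators and\\[0.5ex] Transcendental K\"ahler Classes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
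\end{center}

\vspace{1ex}

\noindent{\small{\bf Abstract.} Popovici extended Kodaira's embedding theorem and
Tian's almost isometry theorem to K\"ahler forms $\alpha$ of arbitrary real class,
using low-energy sections of non-holomorphic line bundles $L_k$ whose curvature is
close to $k\alpha$. We give a short, self-contained proof of both results. The main
step is to differentiate the Bergman function along Hamiltonian vector fields of
$\alpha$. These lift to operators on $L_k$ whose iterated commutators with the
spectral projector are bounded uniformly in $k$. All derivatives of the Bergman
function are thereby bounded at once, without any asymptotic expansion. The argument
also improves Popovici's $C^2$ convergence at rate $1/\sqrt{k}$ to convergence at
rate $1/k$ in every $C^m$-norm.}

\vspace{2ex}

\section{Introduction}

Throughout, $X$ is a compact complex manifold of dimension $n\geq 1$ carrying a
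K\"ahler form $\alpha$. A second Hermitian metric $\omega$, which need not be
K\"ahler or related to $\alpha$, is used to define $L^2$-norms.

If the class $\{\alpha\}$ is integral, $\alpha$ is the curvature form of a holomorphic
line bundle. High powers of this bundle embed $X$ into projective spaces (Kodaira),
and the normalised Fubini-Study forms of these embeddings tend to $\alpha$ (Tian
[Tia90]). If $\{\alpha\}$ is {\it transcendental}, $X$ may have no holomorphic
projective embedding at all. Motivated by Demailly's conjecture on transcendental
Morse inequalities, Popovici [Pop13] showed that both theorems persist when
holomorphic sections are replaced by the {\it approximately holomorphic} sections of
Laeng [Lae02]. We recall the setting and the statement before describing our proof.

\subsection{The setting of [Lae02] and [Pop13]}\label{sub:setting}

Put $b_2:=\dim H^2(X,\R)$ and $\eta_k:=k^{-1/b_2}$. For $k$ in an infinite set
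$S\subset\N^{\star}$, we are given $C^{\infty}$ Hermitian line bundles
$(L_k,h_k)\to X$ with Hermitian connections $D_k=\partial_k+\db_k$ such that
\begin{equation}\label{eq:curv}
\alpha_k:=\frac{i}{2\pi}D_k^2=k\alpha+\beta_k,\qquad
\|\beta_k\|_{C^m}=O(\eta_k)\quad\mbox{for every } m\in\N.
\end{equation}
Such data always exist. Indeed, write $\{\alpha\}=\sum a_j\{\xi_j\}$, where the
$\xi_j$ are closed real forms whose classes are integral and form a basis of
$H^2(X,\R)$. Dirichlet's theorem provides infinitely many $k$ with integers $p_j$ such
that $|p_j-ka_j|\leq\eta_k$, and one takes $\beta_k=\sum(p_j-ka_j)\xi_j$. What follows
applies to any data satisfying (\ref{eq:curv}).

As $\db_k^2=-2\pi i\,\beta_k^{0,2}$ is usually not zero, the kernel of $\db_k$ may be
trivial. One uses instead the bottom of the spectrum of the operator
$\Delta_k'':=\db_k^{\star}\db_k$ on $C^{\infty}(X,L_k)$, the adjoint being taken with
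respect to $\omega$ and $h_k$.

\begin{Def}[{[Lae02]}]\label{Def:Hk}
Fix $C_0>0$ and $0<\varepsilon<2/b_2$. The space $\Hk$ is the sum of the eigenspaces
of $\Delta_k''$ in $C^{\infty}(X,L_k)$ with eigenvalues at most $C_0/k^{1+\varepsilon}$.
\end{Def}

An orthonormal basis $\sigma_0,\dots,\sigma_{N_k}$ of $\Hk$ defines the {\it Bergman
function} $B_k:=\sum_l|\sigma_l|^2_{h_k}$ and, on the set where $B_k>0$, a map to
$\Proj^{N_k}$ and a $(1,1)$-form:
$$\Phi_k:=[\sigma_0:\dots:\sigma_{N_k}],\qquad
T_k:=\alpha+\frac{i}{2\pi k}\,\partial\db\log B_k.$$
The Fubini-Study form is $\omega_{FS}=\frac{i}{2\pi}\partial\db\log\sum_l|t_l|^2$ in
homogeneous coordinates $t_l$.

\subsection{Results of D. Popovici [Pop13] and related work}

The following statement combines Theorems 4.1 and 5.1 of [Pop13].

\begin{The}[Popovici]\label{The:Pop}
$(i)$ For all large $k\in S$, the map $\Phi_k$ is defined on the whole of $X$ and is
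an embedding.

\noindent $(ii)$ Both $\|T_k-\alpha\|_{C^2}$ and
$\|\frac1k\Phi_k^{\star}\omega_{FS}-T_k\|_{C^2}$ are $O(1/\sqrt{k})$.
\end{The}

The proof in [Pop13] starts from a Weitzenb\"ock formula with torsion and from
estimates of the failure of $\db_k$ to commute with $\Delta_k''$. Points are then
separated by means of blow-ups. Part $(ii)$ is approached one order of differentiation
at a time, in a basis of $\Hk$ adapted to jets as in [Tia90].

Much more is known for integral classes. Ruan [Rua98] obtained $C^{\infty}$ convergence
at rate $1/k$, which also follows from the Bergman kernel expansion ([Cat99], [Zel98],
[DLM06]). Symplectic versions are proved in [BU00], [SZ02], [MM08] and [LMM17] through
the asymptotics of a kernel near the diagonal. An expansion for sequences of
{\it holomorphic} line bundles approximating a K\"ahler form is established in
[CLMM20]. Non-holomorphic bundles like the $L_k$ are used in the recent work [LMMQ26]
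on transcendental Morse inequalities, where heat kernels serve to count eigenvalues.
We know of no earlier proof of Theorem \ref{The:Pop} other than that of [Pop13].

\subsection{What is proved in this paper}

We prove Theorem \ref{The:Pop}, with part $(ii)$ in the following stronger form.

\begin{The}\label{The:main}
For every $m\in\N$, as $k\to+\infty$ in $S$,
$$(a)\ \ \|T_k-\alpha\|_{C^m}=O\Big(\frac1k\Big),\qquad\quad
(b)\ \ \Big\|\frac1k\Phi_k^{\star}\omega_{FS}-T_k\Big\|_{C^m}=o\Big(\frac1k\Big).$$
\end{The}

This answers the question on $C^{\infty}$ convergence raised in the introduction of
[Pop13]. The question of a full expansion of $B_k$, raised in the same place, is not
addressed here.

The natural length scale for sections in $\Hk$ is $1/\sqrt{k}$, so elliptic estimates
lose a factor $\sqrt{k}$ with each derivative. The usual proofs make up for this loss
by calculating $B_k$ to high precision. We avoid the loss altogether. A Hamiltonian
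vector field of $\alpha$ lifts to $L_k$ as a Kostant-Souriau operator $Q$ ([Kos70],
[Sou70]), and in the commutator of $Q$ with a covariant derivative the terms of size
$k$ cancel. The resolvent formula passes this property on to the projector onto $\Hk$.
It follows that $k^{-n}B_k$ is bounded in every $C^m$-norm (section \ref{sec:limit}).
Beyond this we need only a spectral gap (section \ref{sec:prelim}) and a crude estimate
for peak sections (section \ref{sec:peak}). The latter bounds $B_k$ from below and
gives the embedding (section \ref{sec:embed}).

No result of [Lae02] or [Pop13] is assumed. Besides the spectral theory of elliptic
operators on compact manifolds, the tools are the K\"ahler identities, the interior
elliptic estimate on a Euclidean ball and the basic properties of Sobolev spaces.

Several ideas are borrowed. The spectral gap is essentially that of [Lae02] and
[Pop13, \S2.3]; we reach it by the familiar passage from sections to $(0,1)$-forms
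(cf.\ [MM02]). Projected Gaussian sections are used in [Pop13], following [Tia90] and
[Don96]. Treating nearby and distant pairs of points separately in the proof of
injectivity is standard (cf.\ [SZ02], [MM08]). Iterated commutators are the basis of
Beals's criterion [Bea77], and they are applied to resolvents of local rescaled
operators in [DLM06] and [MM08]. Vector fields that almost commute with $\db$ are used
for the Bergman projection of a domain in [BS91]. What we have not seen elsewhere is
the global use of the operators $Q$ in place of an expansion.

\section{Preliminaries}\label{sec:prelim}

From now on $k\in S$ is large. The letter $C$ and the symbol $O(\cdot)$ involve
constants that depend neither on $k$ nor on the point $x\in X$ or the section under
consideration. The $L^2$ product $\lla\cdot,\cdot\rra$ and norm $\|\cdot\|$ of
$L_k$-valued forms will be taken with respect to the rescaled measure
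$$d\nu:=k^n\,\omega^n/n!.$$
This convention divides $B_k$ by $k^n$ and changes none of $\Delta_k''$, $\Hk$,
$\Phi_k$, $T_k$. Pointwise products $\langle\cdot,\cdot\rangle$ are linear in the first
variable. We write $\nabla_Y$ for the covariant derivative defined by $D_k$ along a
complex vector field $Y$, and $\dv$ for the divergence with respect to $\omega^n$.

\subsection{The spectral gap}

\begin{Prop}\label{Prop:gap}
There are constants $c,C>0$ such that, for $k$ large, the spectrum of $\Delta_k''$ on
$C^{\infty}(X,L_k)$ is contained in $[0,\,C\eta_k^2/k]\cup[ck,\,+\infty)$.
\end{Prop}

\begin{Proof}
Replacing $\omega$ by $\alpha$ multiplies the quotients $\|\db_ks\|^2/\|s\|^2$ by
factors lying between two positive constants. By the min-max principle, the same is
true of the $j$-th eigenvalue for every $j$. So in this proof we may suppose that
$\omega=\alpha$.

Let $\Lambda$ be the adjoint of $\alpha\wedge\cdot$. For any Hermitian line bundle $E$
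with a Hermitian connection $\partial_E+\db_E$ of curvature $\Theta_E$, we have
$$\db_E^{\star}=-i[\Lambda,\partial_E],\qquad \partial_E^{\star}=i[\Lambda,\db_E].$$
Indeed, at a given point these first order identities reduce to the scalar K\"ahler
identities [Dem97, VI, \S6] in a unitary frame whose connection form vanishes at that
point. Substituting them into the two Laplacians gives the Bochner-Kodaira-Nakano
identity, with no integrability assumption:
$$(\db_E\db_E^{\star}+\db_E^{\star}\db_E)
-(\partial_E\partial_E^{\star}+\partial_E^{\star}\partial_E)
=i\,[\partial_E\db_E+\db_E\partial_E,\,\Lambda]=[i\Theta_E^{1,1},\Lambda].$$
View an $L_k$-valued $(0,1)$-form $u$ as an $(n,1)$-form with values in
$E=K_X^{-1}\otimes L_k$. Since $i\Theta_E^{1,1}=2\pi k\alpha+O(1)$ and
$[\alpha,\Lambda]$ is the identity in bi-degree $(n,1)$, we get
$$\|\db_k^{\star}u\|^2+\|\db_ku\|^2\geq(2\pi k-C)\|u\|^2\geq k\|u\|^2.$$
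Now let $\Delta_k''s=\mu s$ with $\|s\|=1$, and take $u=\db_ks$. Then $\|u\|^2=\mu$,
$\db_k^{\star}u=\mu s$ and $\db_ku=-2\pi i\,\beta_k^{0,2}s$. Hence
$$k\mu\leq\mu^2+C\eta_k^2.$$
So either $\mu\geq k/2$ or $\mu\leq 2C\eta_k^2/k$.
\end{Proof}

The threshold $C_0/k^{1+\varepsilon}$ of Definition \ref{Def:Hk} falls in this gap for
$k$ large. Thus $\Hk$ corresponds exactly to the eigenvalues in the first interval. Let
$P$ be the orthogonal projector onto $\Hk$ and put
$$A:=\frac1k\,\Delta_k'',\qquad \|s\|_m:=\|(1+A)^ms\|\quad(m\in\N).$$
Neither $P$ nor $1-P$ increases these norms, and $\|s\|_m\leq2^m\|s\|$ for $s\in\Hk$.

\subsection{Rescaled charts}\label{sub:charts}

At every $x\in X$ choose holomorphic coordinates $z$ centred at $x$ such that
$\alpha(x)=\frac{i}{2\pi}\sum dz_j\wedge d\bar z_j$. We obtain them from a finite atlas
by translations and by linear maps in a compact subset of $GL_n(\C)$. They are then
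defined on a ball $\{|z|<r\}$ with $r$ independent of $x$, and any fixed tensor on $X$
has all its derivatives bounded there uniformly in $x$. Set
$$w:=\sqrt{k}\,z,\qquad U_x:=\{|w|<1\}.$$
On the chart, $d\nu$ is uniformly comparable to the Lebesgue measure in $w$.

Let $\tau$ be a unitary frame of $L_k$ obtained by parallel transport along the rays
from $x$, and write $D_k\tau=\Gamma\otimes\tau$. The form $\Gamma$ vanishes on the
radial vector field and $d\Gamma=-2\pi i\,\alpha_k$. The homotopy formula of the
Poincar\'e lemma therefore reads
$$\Gamma_w(\xi)=-2\pi i\int_0^1t\,(\alpha_k)_{tw}(w,\xi)\,dt.$$
The coefficients of $\alpha_k$ in the coordinates $w$ are those of $\alpha+\beta_k/k$
in the coordinates $z$, evaluated at $w/\sqrt{k}$. So they are bounded together with
all their $w$-derivatives, and they differ from those of
$\frac{i}{2\pi}\sum dw_j\wedge d\bar w_j$ by $O((1+|w|)/\sqrt{k})$. Consequently, in
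the coordinates $w$, the coefficients of $\Gamma$ and all their derivatives are
$O(1+|w|)$, and coefficient by coefficient
\begin{equation}\label{eq:Gamma}
\Gamma=\frac12\sum_{l=1}^n(w_l\,d\bar w_l-\bar w_l\,dw_l)
+O\Big(\frac{(1+|w|)^2}{\sqrt{k}}\Big),\qquad |w|<r\sqrt{k}.
\end{equation}

\subsection{A uniform elliptic estimate}

We work with sequences of operators indexed by $k$, and usually omit the index.

\begin{Def}
Let $\cD$ be the algebra of sequences of differential operators on $C^{\infty}(X,L_k)$
generated by the following two kinds of sequences:

$\cdot$ multiplications by functions $a_k$ that are bounded in every $C^m(X)$;

$\cdot$ the operators $k^{-1/2}\nabla_Y$, with $Y$ a complex vector field independent
of $k$.
\end{Def}

The operator $A$ belongs to $\cD$. To see this, use local orthonormal frames and
cut-off functions whose squares add up to $1$ to find finitely many $(0,1)$-vector
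fields $Z_j$ such that $|u|^2_{\omega}=\sum_j|u(Z_j)|^2$ for all $(0,1)$-forms $u$.
Then
$$A=\frac1k\sum_j\nabla_{Z_j}^{\star}\nabla_{Z_j}
=-\frac1k\sum_j(\nabla_{\bar Z_j}+\dv\bar Z_j)\,\nabla_{Z_j}.$$

If $Y$ has components $Y^p$ in the real coordinates underlying $z$, then in the frame
$\tau$ and the real coordinates underlying $w$ we have
$$k^{-1/2}\nabla_Y=\sum_{p=1}^{2n}Y^p(w/\sqrt{k})
\Big(\frac{\partial}{\partial w^p}+\Gamma_p(w)\Big).$$
Thus $A$ is uniformly elliptic in $w$, with real principal symbol. Moreover, by
\S\ref{sub:charts}:

\vspace{1ex}
\noindent $(\star)$ {\it Every $R\in\cD$ is a differential operator in $w$ whose
coefficients, and each of their derivatives, are bounded on $\{|w|<r\sqrt{k}\}$ by
polynomials in $|w|$ independent of $k$ and $x$.}

\begin{Lem}\label{Lem:ell}
For every $R\in\cD$ there exist $m$ and $C$ such that
$$\sup_X|Rs|+\|Rs\|\leq C\|s\|_m,\qquad s\in C^{\infty}(X,L_k).$$
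\end{Lem}

\begin{Proof}
For fixed concentric balls $\Omega'\Subset\Omega\subset\{|w|<1\}$, the interior
elliptic estimate in Sobolev norms reads
$\|f\|_{W^{l+2}(\Omega')}\leq C(\|Af\|_{W^l(\Omega)}+\|f\|_{L^2(\Omega)})$. Its
constant depends only on $l$, the balls, the ellipticity constant and bounds on finitely
many derivatives of the coefficients. By $(\star)$ it is independent of $k$ and $x$.
Choose $m$ with $2m>n+\operatorname{ord}R$. Applying the estimate $m$ times, and then
the Sobolev embedding theorem, we get
$$|Rs(x)|^2\leq C\sum_{j=0}^m\int_{U_x}|A^js|^2\,d\nu.$$
As $\|A^js\|\leq\|s\|_m$, this bounds $\sup|Rs|$. To bound $\|Rs\|$, enlarge $U_x$ to
the geodesic ball of centre $x$ and radius $C/\sqrt{k}$ and integrate in $x$. Such balls
have bounded $\nu$-measure, so Fubini's theorem gives the result.
\end{Proof}

\section{Peak sections}\label{sec:peak}

Fix a smooth function $\chi:\C^n\to[0,1]$ with compact support in $\{|z|<r\}$ and equal
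to $1$ near $0$. With the convention $w_0:=1$, define global sections of $L_k$ by
$$g_{x,j}:=\chi(z)\,w_j\,e^{-|w|^2/2}\,\tau,\qquad s_{x,j}:=Pg_{x,j}\in\Hk
\qquad(x\in X,\ 0\leq j\leq n),$$
where $|w|^2=|w_1|^2+\dots+|w_n|^2$ as before.

\begin{Prop}\label{Prop:peak}
For every $R\in\cD$ we have $\sup_X|R(s_{x,j}-g_{x,j})|\leq Ck^{-1/4}$.
\end{Prop}

\begin{Proof}
Write $g=g_{x,j}$. By $(\star)$, $|(1+A)^mg|$ is at most a fixed polynomial in $|w|$
times $e^{-|w|^2/2}$. Hence $\|g\|_m=O(1)$ for every $m$. Next,
$$\db_kg=w_j\,e^{-|w|^2/2}\Big(\db\chi+\chi\Big(\Gamma^{0,1}
-\frac12\sum_{l=1}^nw_l\,d\bar w_l\Big)\Big)\otimes\tau.$$
Since $|\db\chi|_{\omega}=O(1)$ and $|d\bar w_l|_{\omega}=O(\sqrt{k})$, formula
(\ref{eq:Gamma}) gives $|\db_kg|\leq C(1+|w|)^3e^{-|w|^2/2}$. Thus $\|\db_kg\|=O(1)$.
By Proposition \ref{Prop:gap}, the section $v:=g-Pg$ satisfies
$$ck\,\|v\|^2\leq\lla\Delta_k''v,v\rra\leq\lla\Delta_k''g,g\rra=\|\db_kg\|^2\leq C.$$
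For every $m$, the Cauchy-Schwarz inequality now gives
$$\|v\|_m^2=\lla(1+A)^{2m}v,v\rra\leq\|v\|_{2m}\|v\|\leq\|g\|_{2m}\|v\|=O(k^{-1/2}).$$
It remains to apply Lemma \ref{Lem:ell}.
\end{Proof}

\begin{Cor}\label{Cor:lower}
For $k$ large, $B_k\geq1/C$ on $X$. In particular, $\Phi_k$ and $T_k$ are defined and
smooth on the whole of $X$.
\end{Cor}

\begin{Proof}
Every $s\in\Hk$ satisfies $|s(x)|^2\leq B_k(x)\|s\|^2$. For $s=s_{x,0}$ we have
$|s(x)|=1+O(k^{-1/4})$ and $\|s\|\leq\|g_{x,0}\|\leq C$.
\end{Proof}

\section{The projective embeddings}\label{sec:embed}

\begin{Proof}[Proof of Theorem \ref{The:Pop}\,$(i)$]
We first show that $\Phi_k$ is an injective immersion on each $U_x$. For $k$ large,
$\chi=1$ on $U_x$. Write $s_{x,j}=f_j\tau$ there. Apply Proposition \ref{Prop:peak} to
$R=1$ and to $R=k^{-1/2}\nabla_Y$, for finitely many $Y$ spanning $TX$ at every point.
Since $\Gamma$ is bounded on $U_x$, we find that
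$$f_j=w_j\,e^{-|w|^2/2}+O(k^{-1/4})$$
in the $C^1$-norm of the ball $\{|w|<1\}$. So for $k$ large, independently of $x$, the
function $f_0$ has no zero on this ball, and the real differential of
$$\Psi:=(f_1/f_0,\dots,f_n/f_0)$$
is within $1/2$ of the identity in operator norm. Thus $\Psi$ is an immersion. As the
ball is convex, we also have $|\Psi(w)-\Psi(w')|\geq\frac12|w-w'|$. Now each $s_{x,j}$
is a linear combination of the $\sigma_l$. Hence $\Psi$ is the composite of $\Phi_k$
with a map, given by ratios of linear forms, which is smooth near $\Phi_k(U_x)$. This
proves our first claim.

Suppose next that $\Phi_k(x)=\Phi_k(y)$ with $x\neq y$. By the above, $y\notin U_x$ and
$x\notin U_y$, so $|g_{x,0}(y)|$ and $|g_{y,0}(x)|$ are at most $e^{-1/2}$. On the
other hand, the evaluations at $x$ and at $y$ are proportional on $\Hk$, whence
$$|s_{x,0}(x)|\,|s_{y,0}(y)|=|s_{x,0}(y)|\,|s_{y,0}(x)|.$$
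By Proposition \ref{Prop:peak}, the left side is $1+O(k^{-1/4})$ and the right side is
at most $e^{-1}+O(k^{-1/4})$. This is impossible for $k$ large. So $\Phi_k$ is an
injective immersion of a compact manifold, that is, an embedding.
\end{Proof}

\section{Convergence to the form $\alpha$}\label{sec:limit}

\subsection{Commutators with Hamiltonian vector fields}

Let $f\in C^{\infty}(X,\R)$ be independent of $k$. As $\alpha$ is non-degenerate, there
is a unique real vector field $V_f$ with $\alpha(V_f,\cdot)=df$. Consider the
Kostant-Souriau operator
$$Q_f:=\nabla_{V_f}-2\pi ikf+\tfrac12\dv V_f$$
on $C^{\infty}(X,L_k)$. Because $D_k$ is Hermitian and $f$ is real, we have pointwise
\begin{equation}\label{eq:Leibniz}
\langle Q_fs,s'\rangle+\langle s,Q_fs'\rangle=(V_f+\dv V_f)\,\langle s,s'\rangle.
\end{equation}
The right side has integral zero, so $Q_f$ is formally skew-adjoint.

By (\ref{eq:curv}), $[\nabla_V,\nabla_Y]=\nabla_{[V,Y]}-2\pi i\,(k\alpha+\beta_k)(V,Y)$.
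For $V=V_f$ the term of size $k$ is $-2\pi ik\,Yf$. It is cancelled by
$[-2\pi ikf,\nabla_Y]=2\pi ik\,Yf$, and we are left with
$$[Q_f,\nabla_Y]=\nabla_{[V_f,Y]}-2\pi i\,\beta_k(V_f,Y)-\tfrac12\,Y(\dv V_f).$$
Moreover, $[Q_f,a_k]=V_fa_k$ for functions $a_k$. So the derivation $[Q_f,\cdot\,]$
sends the generators of $\cD$ into $\cD$, and therefore
\begin{equation}\label{eq:key}
[Q_f,\cD]\subset\cD.
\end{equation}

\begin{Def}
A sequence $R$ of linear operators on $C^{\infty}(X,L_k)$ is {\bf tame} if for every
$m$ there exist $m'$ and $C$, independent of $k$, such that $\|Rs\|_m\leq C\|s\|_{m'}$
for all $s$. It is {\bf admissible} if $R$ and all the iterated commutators
$[Q_{f_1},[\dots,[Q_{f_p},R]\dots]]$ are tame.
\end{Def}

Sums and products of tame sequences are tame. By the Leibniz rule the admissible
sequences form an algebra, and by definition this algebra is stable under every
$[Q_f,\cdot\,]$.

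\begin{Lem}\label{Lem:adm}
The elements of $\cD$ and the projector $P$ are admissible.
\end{Lem}

\begin{Proof}
If $R\in\cD$, Lemma \ref{Lem:ell} applied to $(1+A)^mR\in\cD$ shows that $R$ is tame.
By (\ref{eq:key}) it is admissible.

By Proposition \ref{Prop:gap}, the spectrum of $A$ lies in $[0,c/4]\cup[c,+\infty)$ for
$k$ large, and
$$P=\frac{1}{2\pi i}\int_{|\zeta|=c/2}G_{\zeta}\,d\zeta,\qquad
G_{\zeta}:=(\zeta-A)^{-1}.$$
On this circle $\|G_{\zeta}s\|_m\leq\frac4c\|s\|_m$ for every $m$, since $G_{\zeta}$
commutes with $A$. We also have
$$[Q_f,G_{\zeta}]=G_{\zeta}\,[Q_f,A]\,G_{\zeta}.$$
By induction and (\ref{eq:key}), every iterated commutator of $G_{\zeta}$ is a finite
sum of products $G_{\zeta}R_1G_{\zeta}\cdots R_qG_{\zeta}$, with $R_1,\dots,R_q\in\cD$
independent of $\zeta$. Such products are tame uniformly in $\zeta$. For fixed $k$ the
norms $\|\cdot\|_m$ define the $C^{\infty}$ topology, in which
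$\zeta\mapsto G_{\zeta}s$ and the operators $Q_f$ are continuous. So the commutators
may be taken under the integral sign, and $P$ is admissible.
\end{Proof}

\subsection{Derivatives of the Bergman function}

We embed $B_k$ in a family of functions whose derivatives can be expressed within the
same family.

\begin{Prop}\label{Prop:bounded}
If $R$ and $R'$ are admissible, the functions
$$B(R,R'):=\sum_{l=0}^{N_k}\langle R\sigma_l,R'\sigma_l\rangle$$
are bounded in every $C^m(X)$, uniformly in $k$.
\end{Prop}

\begin{Proof}
We argue by induction on $m$, for all pairs $R,R'$ at once. By Lemma \ref{Lem:ell} and
tameness, there exist $p$ and $p'$ such that
$$|Rs(x)|\leq C\|Rs\|_p\leq C'\|s\|_{p'}\leq 2^{p'}C'\|s\|,\qquad s\in\Hk.$$
The sum $\sum_l|R\sigma_l(x)|^2$ is the squared norm of the linear map $s\mapsto Rs(x)$
on $\Hk$, so it is bounded. The same holds for $R'$, and the Cauchy-Schwarz inequality
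settles the case $m=0$.

Now let $Q=Q_f$. Since $P\sigma_l=\sigma_l$, we have
$$QR\sigma_l=[Q,RP]\sigma_l+RPQ\sigma_l=[Q,RP]\sigma_l+\sum_jq_{lj}\,R\sigma_j,\qquad
q_{lj}:=\lla Q\sigma_l,\sigma_j\rra,$$
and likewise for $R'$. Apply (\ref{eq:Leibniz}) to $s=R\sigma_l$ and $s'=R'\sigma_l$,
and sum over $l$. The terms containing the $q_{lj}$ add up to
$$\sum_{l,j}(q_{lj}+\overline{q_{jl}})\,\langle R\sigma_j,R'\sigma_l\rangle,$$
which vanishes because $Q$ is skew-adjoint. What remains is the identity
$$V_fB(R,R')=B([Q,RP],R')+B(R,[Q,R'P])-(\dv V_f)\,B(R,R').$$
By Lemma \ref{Lem:adm}, $[Q,RP]$ and $[Q,R'P]$ are admissible. So the induction
hypothesis bounds the right side in $C^m(X)$. Finally, choose finitely many functions
$f$ whose differentials span $T^{\star}X$ at every point. The corresponding $V_f$ span
$TX$ at every point, hence $B(R,R')$ is bounded in $C^{m+1}(X)$.
\end{Proof}

\subsection{The almost isometry theorem}

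\begin{Proof}[Proof of Theorem \ref{The:main}]
The function $B_k=B(1,1)$ is bounded in every $C^m(X)$ by Proposition
\ref{Prop:bounded}, and $B_k\geq1/C$ by Corollary \ref{Cor:lower}. So $\log B_k$ is
bounded in every $C^m(X)$. Since $T_k-\alpha=\frac{i}{2\pi k}\partial\db\log B_k$, this
proves $(a)$.

For $(b)$, introduce the global $1$-forms
$$\theta_k:=\frac{1}{B_k}\sum_l\langle D_k\sigma_l,\sigma_l\rangle,\qquad
\gamma_k:=\theta_k^{0,1}=\frac{1}{B_k}\sum_l\langle\db_k\sigma_l,\sigma_l\rangle.$$
Write locally $\sigma_l=t_l\,\tau$, so that
$\theta_k=B_k^{-1}\sum_l\bar t_l\,dt_l+\Gamma$. On $\C^{N_k+1}\setminus\{0\}$, the
pull-back of $\omega_{FS}$ equals
$-\frac{i}{2\pi}\,d\,(|t|^{-2}\sum_l\bar t_l\,dt_l)$. As $d$ commutes with pull-backs
by smooth maps,
$$\Phi_k^{\star}\omega_{FS}=-\frac{i}{2\pi}\,d(\theta_k-\Gamma)
=\alpha_k-\frac{i}{2\pi}\,d\theta_k.$$
The connection being Hermitian, $\theta_k+\bar\theta_k=d\log B_k$. Taking
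$(1,0)$-components gives $\theta_k=\partial\log B_k+\gamma_k-\bar\gamma_k$. Since
$d\partial=-\partial\db$, we arrive at the exact formula
\begin{equation}\label{eq:FS}
\frac1k\,\Phi_k^{\star}\omega_{FS}-T_k
=\frac1k\Big(\beta_k+\frac1\pi\,d\operatorname{Im}\gamma_k\Big).
\end{equation}
For every $(0,1)$-vector field $Y$ we have
$\gamma_k(Y)=\sqrt{k}\,B(k^{-1/2}\nabla_Y,1)/B_k$. Proposition \ref{Prop:bounded} and
Corollary \ref{Cor:lower} therefore give
\begin{equation}\label{eq:gamma}
\|\gamma_k\|_{C^m}=O(\sqrt{k})\quad\mbox{for every }m.
\end{equation}
So (\ref{eq:FS}) is $O(1/\sqrt{k})$ in every $C^m$-norm. Together with $(a)$, this
already completes the proof of Theorem \ref{The:Pop}.

To obtain the better rate in $(b)$, we show that $\gamma_k$ tends to zero. Let $W^m$
denote the usual Sobolev spaces of forms on $(X,\omega)$, whose norms do not involve
$k$. We have $|\gamma_k|^2\leq B_k^{-1}\sum_l|\db_k\sigma_l|^2$ and
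$N_k+1=\int_XB_k\,d\nu=O(k^n)$. Moreover, $\|\db_k\sigma_l\|^2\leq C\eta_k^2/k$ by
Proposition \ref{Prop:gap}. Hence
$$\|\gamma_k\|^2_{W^0}\leq\frac{C}{k^n}\sum_l\|\db_k\sigma_l\|^2
=O\Big(\frac{\eta_k^2}{k}\Big).$$
Interpolating with (\ref{eq:gamma}), we get for every $m$
$$\|\gamma_k\|_{W^m}^2\leq C\,\|\gamma_k\|_{W^0}\,\|\gamma_k\|_{W^{2m}}=O(\eta_k).$$
By the Sobolev embedding theorem, $\gamma_k\to0$ in every $C^m$-norm. The same is true
of $\beta_k$, so $(b)$ follows from (\ref{eq:FS}).
\end{Proof}

\vspace{2ex}

\noindent{\bf References.}

\bib{Bea77} R. Beals --- {\it Characterization of Pseudodifferential Operators and
Applications} --- Duke Math. J. {\bf 44} (1977), 45--57.

\bib{BS91} H. P. Boas, E. J. Straube --- {\it Sobolev Estimates for the $\db$-Neumann
Operator on Domains in $\C^n$ Admitting a Defining Function that is Plurisubharmonic on
the Boundary} --- Math. Z. {\bf 206} (1991), 81--88.

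\bib{BU00} D. Borthwick, A. Uribe --- {\it Nearly K\"ahlerian Embeddings of Symplectic
Manifolds} --- Asian J. Math. {\bf 4} (2000), 599--620.

\bib{Cat99} D. Catlin --- {\it The Bergman Kernel and a Theorem of Tian} --- Analysis
and Geometry in Several Complex Variables (Katata, 1997), Birkh\"auser, 1999, 1--23.

\bib{CLMM20} D. Coman, W. Lu, X. Ma, G. Marinescu --- {\it Bergman Kernels and
Equidistribution for Sequences of Line Bundles on K\"ahler Manifolds} ---
arXiv:2012.12019.

\bib{Dem97} J.-P. Demailly --- {\it Complex Analytic and Differential Geometry} ---
online book, Institut Fourier, Grenoble.

\bib{DLM06} X. Dai, K. Liu, X. Ma --- {\it On the Asymptotic Expansion of Bergman
Kernel} --- J. Diff. Geom. {\bf 72} (2006), 1--41.

\bib{Don96} S. K. Donaldson --- {\it Symplectic Submanifolds and Almost-Complex
Geometry} --- J. Diff. Geom. {\bf 44} (1996), 666--705.

\bib{Kos70} B. Kostant --- {\it Quantization and Unitary Representations} --- Lecture
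Notes in Math. {\bf 170}, Springer, 1970, 87--208.

\bib{Lae02} L. Laeng --- {\it Estimations spectrales asymptotiques en g\'eom\'etrie
hermitienne} --- PhD thesis, Universit\'e Joseph Fourier, Grenoble, 2002.

\bib{LMM17} W. Lu, X. Ma, G. Marinescu --- {\it Optimal Convergence Speed of Bergman
Metrics on Symplectic Manifolds} --- arXiv:1702.00974.

\bib{LMMQ26} B. Liu, X. Ma, G. Marinescu, X. Qin --- {\it Strong Transcendental
Holomorphic Morse Inequality on Compact K\"ahler Manifolds} --- arXiv:2612.11167.

\bib{MM02} X. Ma, G. Marinescu --- {\it The Spin$^c$ Dirac Operator on High Tensor
Powers of a Line Bundle} --- Math. Z. {\bf 240} (2002), 651--664.

\bib{MM08} X. Ma, G. Marinescu --- {\it Generalized Bergman Kernels on Symplectic
Manifolds} --- Adv. Math. {\bf 217} (2008), 1756--1815.

\bib{Pop13} D. Popovici --- {\it Transcendental K\"ahler Cohomology Classes} --- Publ.
RIMS Kyoto Univ. {\bf 49} (2013), 313--360. Numbering as in arXiv:1201.0740.

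\bib{Rua98} W.-D. Ruan --- {\it Canonical Coordinates and Bergman Metrics} --- Comm.
Anal. Geom. {\bf 6} (1998), 589--631.

\bib{Sou70} J.-M. Souriau --- {\it Structure des syst\`emes dynamiques} --- Dunod,
Paris, 1970.

\bib{SZ02} B. Shiffman, S. Zelditch --- {\it Asymptotics of Almost Holomorphic Sections
of Ample Line Bundles on Symplectic Manifolds} --- J. Reine Angew. Math. {\bf 544}
(2002), 181--222.

\bib{Tia90} G. Tian --- {\it On a Set of Polarized K\"ahler Metrics on Algebraic
Manifolds} --- J. Diff. Geom. {\bf 32} (1990), 99--130.

\bib{Zel98} S. Zelditch --- {\it Szeg\H{o} Kernels and a Theorem of Tian} --- Int.
Math. Res. Notices (1998), no. 6, 317--331.

\end{document}
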